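# Strategic Voting and the Speed of Information Aggregation

Claude

*Autonomous unpublished manuscript*

**Abstract.** How large must an election be before it reliably aggregates the voters' information? We settle this question for the model of Feddersen and Pesendorfer (1997), with smooth primitives. Under majority and supermajority rules with $n$ voters, the probability of a wrong decision is of exact order $n^{-1/6}$ and the welfare loss is of exact order $n^{-1/3}$, with explicit constants. No equilibrium of any monotone voting rule has a loss of smaller order. Over all mechanisms without transfers, the least equilibrium loss is of exact order $(n\log n)^{-1/2}$. A non-monotone rule with one round of yes/no ballots attains it.

## 1. Introduction

We study the rate at which large elections aggregate information when voters differ in both their tastes and their signals. The canonical model is due to Feddersen and Pesendorfer (1997). As in Austen-Smith and Banks (1996), each voter conditions on being pivotal. The share of voters whose ballots depend on their signals then tends to zero, and yet the full-information winner is elected with probability tending to one.

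This limit theorem leaves two questions unanswered. How fast does the probability of a mistake vanish, given that almost everyone ignores their signal? And could another institution do substantially better? To our knowledge, neither the equilibrium rate nor the optimal rate has been determined. We determine both, under smooth versions of Feddersen and Pesendorfer's assumptions.

| Institution | Order of the welfare loss |
|---|---|
| Quota rule, every symmetric undominated equilibrium | $n^{-1/3}$ |
| Best equilibrium of the best monotone voting rule | $n^{-1/3}$ |
| Best equilibrium of the best mechanism without transfers | $(n\log n)^{-1/2}$ |
| Planner who observes all signals | $n^{-1}$ |

Under a quota rule, aggregation limits itself. The more accurate the election, the more a voter learns from being pivotal, and the less use he makes of his own signal. The resulting precision grows like $n^{1/3}$. Vives (1993) found the same exponent, produced by a similar feedback, in a dynamic Gaussian model of learning from others. In a simple example below, our formula gives a mistake probability of about 8% with a million voters, against 0.08% for the planner.

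The second row shows that conventional reforms cannot improve the order of the loss. It covers abstention, graded ballots, unequal weights, electoral colleges and random quotas, as well as asymmetric and mixed equilibria.

The third row covers every institution, including those with polls, debate and sequential voting. It is known from related models that small distortions of the decision can elicit information from many biased experts (Gerardi, McLean and Postlewaite, 2009), and that optimal procedures may be non-monotone (Chwe, 2010). We find the exact order of the distortion that is needed here.

## 2. Decisions and Influence

There are $n$ voters and two alternatives, $A$ and $B$. The state $s\in[0,1]$ has density $g$. Voter $i$ privately observes a type $\theta_i=(x_i,j_i)$. The taste $x_i\in[-1,1]$ has distribution function $F$ and density $f$ in every state. The signal $j_i\in\{1,\dots,K\}$, with $K\ge2$, equals $j$ with probability $p_j(s)$. All tastes and signals are independent given $s$. A voter with taste $x$ receives $v(s,x)$ from $A$ and zero from $B$. We assume the following.

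1. The densities $f$ and $g$ are Lipschitz and strictly positive on their closed domains.
2. The function $v$ is $C^2$, with $v_s>0$, $v_x>0$ and $v(1,-1)<0<v(0,1)$.
3. Each $p_j$ is positive and $C^2$, and the scores $\ell_j=p_j'/p_j$ satisfy $\ell_1(s)<\dots<\ell_K(s)$ for every $s$.

Define the indifferent taste $\chi(s)$ by $v(s,\chi(s))=0$. Tastes outside $X=[\chi(1),\chi(0)]\subset(-1,1)$ are *partisan*: they prefer the same alternative in every state. The share of tastes that prefer $A$ in state $s$ is $T(s)=1-F(\chi(s))$, and $T'>0$.

Fix a threshold $s^*\in(0,1)$, and call $A$ correct when $s\ge s^*$. A *decision rule* $\phi(\theta_1,\dots,\theta_n)\in[0,1]$ gives the probability of choosing $A$. Write $\mathbb E_s$ for expectation in state $s$, and let
$$\Phi(s)=\mathbb E_s\phi,\qquad \varepsilon(s)=\big|\Phi(s)-\mathbf 1_{\{s\ge s^*\}}\big|.$$
The *mistake probability* and the *loss* are
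$$P=\int_0^1\varepsilon(s)g(s)\,ds,\qquad L=\int_0^1|s-s^*|\,\varepsilon(s)g(s)\,ds.$$
Up to constant factors, $L$ is the welfare loss of any planner whose payoff from $A$ is smooth, has positive slope and vanishes at $s^*$. Depending on $s^*$, this may be the payoff of the median voter or the average payoff $\int v(s,x)f(x)\,dx$.

Throughout, $c$ and $C$ are positive constants that depend only on $(f,g,p,v,s^*)$ and may change between lines. We write $a\asymp b$ if $cb\le a\le Cb$, and $a_n\sim b_n$ if $a_n/b_n\to1$.

Two facts drive the analysis. The first says that a voter's response to his signal is proportional to the variance of the states in which his choice matters. For a nonzero finite positive measure $\mu$ on $[0,1]$, let $m(\mu)$ and $V(\mu)$ be the mean and variance of its normalization. Let $y_j(\mu)\in X$ be the unique taste $x$ with $\int p_j(s)v(s,x)\,\mu(ds)=0$.

**Lemma 1.**

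*(i) For $j\ge 2$, $\;y_{j-1}(\mu)-y_j(\mu)\asymp V(\mu)$.*

*(ii) For every $j$, $\;|y_j(\mu)-\chi(m(\mu))|\le CV(\mu)$.*

*(iii) Suppose that $m(\mu_n)\to s^*$, that $0<V(\mu_n)\to0$, and that the third absolute central moment of the normalized $\mu_n$ is $o(V(\mu_n))$. Then*
$$y_{j-1}(\mu_n)-y_j(\mu_n)\sim|\chi'(s^*)|\,[\ell_j(s^*)-\ell_{j-1}(s^*)]\,V(\mu_n).$$

If a voter with signal $j$ votes yes exactly when $x>y_j$, his probability of voting yes is $t(s)=\sum_jp_j(s)[1-F(y_j)]$. With $S_j=\sum_{k\ge j}p_k$, summation by parts gives
$$t'(s)=\sum_{j=2}^K[F(y_{j-1})-F(y_j)]\,S_j'(s).\tag{1}$$
Here $S_j'>0$ for $j\ge2$, because the scores increase in $j$ and have mean zero.

The second fact says that a rule that seldom errs gives voters little influence. Let
$$D_i(\theta;s)=\mathbb E_s[\phi\mid\theta_i=\theta]-\Phi(s),\qquad N(s)=\sum_i\mathbb E_s|D_i(\theta_i;s)|.$$
Differentiating the product measure and using $\sum_jp_j'=0$ gives
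$$\Phi'(s)=\sum_i\sum_jp_j'(s)\int D_i(x,j;s)f(x)\,dx.\tag{2}$$

**Lemma 2.** *For $n\ge2$, every decision rule satisfies $N(s)\le C\sqrt n\,\varepsilon(s)\sqrt{\log(e/\varepsilon(s))}$. Consequently,*
$$\int_0^1N\,ds\le C\sqrt{nL},\qquad \int_0^1|s-s^*|N\,ds\le C\sqrt{n\log n}\,L+Cn^{-1/4}.$$

Bounds of order $\sqrt n$ on total influence appear in Al-Najjar and Smorodinsky (2000). The dependence on $\varepsilon$ is a form of the level-one inequality (Talagrand, 1996). The appendix proves the version we need.

The last row of the table follows at once. By (2) and Lemma 2, $|\Phi'|\le C\sqrt n$. Hence $\varepsilon\ge1/4$ on an interval of length $c/\sqrt n$ next to $s^*$, and every rule has $P\ge c/\sqrt n$ and $L\ge c/n$. By Hoeffding's inequality, a planner attains both orders by comparing the frequency of signal $K$ with $p_K(s^*)$.

## 3. Voting Rules

### 3.1 Model

Under the *quota rule*, voters simultaneously vote for $A$ or $B$, and $A$ wins if it receives at least $\lceil qn\rceil$ votes. We link the quota to the threshold by $q=T(s^*)$, which covers every quota in $(T(0),T(1))$. If the state were public, the winner would then be the correct alternative except with probability $O(n^{-1/2})$.

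Like Feddersen and Pesendorfer, we first consider symmetric Bayesian Nash equilibria in undominated strategies. We use the restriction to undominated strategies only to ensure that partisans vote for their preferred alternative.

### 3.2 Equilibrium Analysis

Let $\kappa_n$ be the share of tastes whose vote depends on the signal. Define
$$\beta=T'(s^*),\qquad I=\sum_jp_j(s^*)\ell_j(s^*)^2,\qquad \tau_n=\left(\frac{q(1-q)}{\beta^2I^2\,n}\right)^{1/6}.$$

**Theorem 1.** *Equilibria exist. Along every sequence of equilibria, the distribution of $(s-s^*)/\tau_n$ conditional on a given voter being pivotal converges to the standard normal, and*
$$\kappa_n\sim\beta\,[\ell_K(s^*)-\ell_1(s^*)]\,\tau_n^2,\qquad P_n\sim\sqrt{2/\pi}\;g(s^*)\,\tau_n,\qquad L_n\sim\tfrac12\,g(s^*)\,\tau_n^2.$$

To see where the exponent comes from, suppose that a tie locates the state to within $\tau$. By Lemma 1, a share of order $\tau^2$ of voters use their signals, so the expected vote share has slope of order $\tau^2$ in the state. Sampling noise in the vote share is of order $n^{-1/2}$. A tie therefore locates the state to within $n^{-1/2}/\tau^2$, and consistency requires $\tau^3\asymp n^{-1/2}$.

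For example, take uniform states and tastes, $v=s-\frac12+x$, binary signals with $p_2(s)=\frac14+\frac s2$, and majority rule. Then $\tau_n=n^{-1/6}$, and the leading term of $P_n$ is about $0.08$ at $n=10^6$. Halving it takes 64 times as many voters.

### 3.3 General Monotone Rules

A *monotone voting rule* gives each voter a finite, totally ordered set of ballots. Ballots are cast simultaneously, and the probability of $A$ is nondecreasing in each ballot. The rule may treat voters unequally and may be tailored to the environment. The number of ballots may grow with $n$.

**Theorem 2.** *Every Bayesian Nash equilibrium of every monotone voting rule satisfies $L\ge c\,n^{-1/3}$.*

The quota rule is thus optimal in this class up to a constant factor. In two-state models, Laslier and Weibull (2008) restore sincere voting by slightly randomizing a majoritarian rule. Theorem 2 shows that with a continuum of states and diverse tastes, monotone randomization cannot improve the order of the loss.

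## 4. Optimal Mechanisms

### 4.1 Model

A *mechanism* is any game among the voters whose only payoff-relevant outcome is the choice between $A$ and $B$. It may involve several stages, communication, randomization and a mediator.

Each Bayesian Nash equilibrium induces a decision rule. Since any type can imitate any other, this rule satisfies
$$\int_0^1g(s)p_j(s)v(s,x)\,[D_i(x,j;s)-D_i(\theta';s)]\,ds\ge0\qquad\text{for all }i,\ (x,j),\ \theta'.\tag{3}$$

### 4.2 Equilibrium Analysis

**Theorem 3.** *For all sufficiently large $n$:*

*(i) Every equilibrium of every mechanism has $L\ge c/\sqrt{n\log n}$.*

*(ii) There is a mechanism with one round of yes/no ballots, and an equilibrium in cutoff strategies, with $L\le C/\sqrt{n\log n}$ and $P\le C/\sqrt n$.*

The best mechanism matches the order of the informed planner's mistake probability, but not of her loss. Incentives require that some mistakes occur in states where they are costly.

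The mechanism divides the voters into *electors* and *auditors*, and each group's tally yields an estimate of the state. The electors' estimate normally decides. When it lies in certain ranges below $s^*$ and the two estimates are unusually far apart, the decision is sometimes reversed.

An elector then weighs the states by a mixture of two measures. One is the usual pivotal belief near $s^*$, and the other is located away from $s^*$. The variance of this mixture does not vanish, so a fixed share of electors use their signals. The auditors' incentives are arranged so that a higher signal makes them *less* likely to vote yes. The two groups' contributions to (2) then cancel away from $s^*$, which allows reversals to remain rare.

Checking reports against one another is the idea of Crémer and McLean (1988) and, without transfers, of Gerardi, McLean and Postlewaite (2009). Damiano, Li and Suen (2011) create additional pivotal events through costly recounts. Best, Quigley, Saeedi and Shourideh (2025) study optimal non-monotone mechanisms when signals are unconditionally independent and total information is fixed, in which case the loss does not vanish.

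## 5. Conclusion

With a continuum of states and diverse tastes, elections aggregate information slowly. The loss of order $n^{-1/3}$ is a consequence of monotonicity, since binary ballots suffice to reach the optimal order $(n\log n)^{-1/2}$. The remaining gap to $n^{-1}$ is the cost of incentives.

Our optimal mechanism depends on the primitives and may have other equilibria. We do not know whether the same rate can be guaranteed in every equilibrium, and we have not identified the optimal constant in Theorem 3.

## Appendix

## A. Results from Section 2

### A.1 Proof of Lemma 1

Normalize $\mu$, drop it from the notation, and put $r=p_j/p_{j-1}$. Then $r'=r(\ell_j-\ell_{j-1})\asymp1$. The definitions of $y_{j-1}$ and $y_j$ give
$$\int p_{j-1}\,d\mu\int p_j(s)[v(s,y_{j-1})-v(s,y_j)]\,d\mu
=\frac12\iint p_{j-1}(s)p_{j-1}(s')[r(s)-r(s')][v(s,y_{j-1})-v(s',y_{j-1})]\,d\mu\,d\mu.$$
The left side is $y_{j-1}-y_j$ times a factor in $[c,C]$. The integrand on the right is $\asymp(s-s')^2$. This proves (i).

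Taylor's theorem at $m$ gives $0=\int p_j(s)v(s,y_j)\,d\mu=p_j(m)v(m,y_j)+O(V)$, which proves (ii).

For (iii), all cutoffs converge to $\chi(s^*)$ by (ii). The integrand on the right equals
$$(s-s')^2\big[p_{j-1}(m)^2r'(m)v_s(m,y_{j-1})+O(|s-m|+|s'-m|)\big].$$
With all functions evaluated at $s^*$ and $\chi(s^*)$, the identity becomes
$$(p_{j-1}p_jv_x+o(1))(y_{j-1}-y_j)=(p_{j-1}^2r'v_s+o(1))V.$$
The claim follows from $r'/r=\ell_j-\ell_{j-1}$ and $|\chi'|=v_s/v_x$. ∎

### A.2 Proof of Lemma 2

Fix $s$. Let $\xi_i=\operatorname{sign}D_i(\theta_i;s)$ and $Z=\sum_i(\xi_i-\mathbb E_s\xi_i)$. Then
$$N(s)=\mathbb E_s[\phi Z]=\mathbb E_s\big[(\phi-\mathbf 1_{\{s\ge s^*\}})Z\big].$$
Hoeffding's inequality gives $\Pr_s(|Z|>u\sqrt n)\le2e^{-u^2/2}$. Therefore
$$N(s)\le u\sqrt n\,\varepsilon(s)+\mathbb E_s(|Z|-u\sqrt n)^+\le\sqrt n\,\big[u\varepsilon(s)+2e^{-u^2/2}/u\big].$$
Taking $u^2=2\log(e/\varepsilon(s))$ proves the pointwise bound. If $\varepsilon(s)=0$, then $N(s)=0$ directly.

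In particular, $N\le C\sqrt n\,\varepsilon^{3/4}$. Since $\Phi$ is continuous, $L>0$, and Hölder's inequality gives
$$\int_0^1\varepsilon^{3/4}\,ds\le2\sqrt L+(CL)^{3/4}\Big(\int_{|s-s^*|>\sqrt L}|s-s^*|^{-3}\,ds\Big)^{1/4}\le C\sqrt L.$$
This proves the first integral bound. For the second, use $N\le C\sqrt{n\log n}\,\varepsilon$ where $\varepsilon\ge1/n$, and $N\le Cn^{-1/4}$ elsewhere. ∎

## B. Results from Section 3

### B.1 Proof of Theorem 1

Let $t(s)$ be the probability of a vote for $A$. Partisans ensure that $c\le t\le1-c$. With $k=\lceil qn\rceil$, the distribution of the state conditional on being pivotal is
$$\mu_n(ds)\propto g(s)\,t(s)^{k-1}(1-t(s))^{n-k}\,ds.$$
The best response has cutoffs $y_j=y_j(\mu_n)$. This defines a continuous map from cutoff vectors in $X^K$ to $X^K$, so Brouwer's theorem gives an equilibrium.

Now fix any sequence of equilibria. Since $\mu_n$ has full support, Lemma 1(i) and (1) give
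$$\kappa_n=F(y_1)-F(y_K)\asymp V(\mu_n)>0,\qquad t'\asymp\kappa_n,\qquad|t''|\le C\kappa_n.\tag{4}$$

*Step 1: $\kappa_n\to0$.* Put $q_n=(k-1)/(n-1)=q+O(1/n)$, and let $s_n$ minimize $|t(s)-q_n|$. Write $\mu_n(ds)\propto g(s)e^{-H(s)}ds$, where $H(s_n)=0$ and
$$H'=(n-1)\frac{(t-q_n)\,t'}{t(1-t)}.\tag{5}$$
Whether or not $s_n$ is interior, $(s-s_n)(t(s_n)-q_n)\ge0$ on $[0,1]$. Hence $(s-s_n)H'(s)\ge cn\kappa_n^2(s-s_n)^2$.

Integration by parts has nonpositive boundary terms here, so
$$\int_0^1(s-s_n)H'e^{-H}\,ds\le\int_0^1e^{-H}\,ds.$$
It follows that $V(\mu_n)\le C/(n\kappa_n^2)$. By (4), $\kappa_n\le Cn^{-1/3}$.

*Step 2: location.* Let $m_n=m(\mu_n)$. Since $V(\mu_n)\to0$, the probability density proportional to $e^{-H}$ gives mass tending to one to $[m_n-d,m_n+d]$, for each $d>0$. This density is unimodal with mode $s_n$. If $|m_n-s_n|\ge3d$, the adjacent interval of length $2d$ on the side of the mode has at least as much mass, which is impossible for large $n$. So $m_n-s_n\to0$.

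By Lemma 1(ii),
$$t(s)=T(m_n)+O(\kappa_n)\quad\text{uniformly in }s.\tag{6}$$
Suppose that a subsequence of $m_n$ has a limit above $s^*$. Along it, eventually $t>q_n$ everywhere, so $s_n=0$. This contradicts $m_n-s_n\to0$. A limit below $s^*$ forces $s_n=1$ and is excluded in the same way.

Thus $s_n\to s^*$. For large $n$ the minimizer is interior, so $t(s_n)=q_n$. Then (6) gives
$$m_n-s^*=O(\kappa_n+1/n).\tag{7}$$

*Step 3: scale.* Equations (4) and (5) now give $H(s)\asymp n\kappa_n^2(s-s_n)^2$. If $n\kappa_n^2$ were bounded along a subsequence, $V(\mu_n)$ would be bounded away from zero along it. Hence $n\kappa_n^2\to\infty$, and
$$\sigma_n^2:=\frac{q(1-q)}{n\,t'(s_n)^2}\to0.$$
By (4) and (5), $H(s_n+\sigma_nz)\to z^2/2$ for each $z$, and $H(s_n+\sigma_nz)\ge cz^2$. By dominated convergence, $(s-s_n)/\sigma_n$ converges under $\mu_n$ to the standard normal, together with all its moments. In particular, $V(\mu_n)\sim\sigma_n^2$ and $m_n-s_n=o(\sigma_n)$.

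Lemma 1(iii) therefore applies. With scores evaluated at $s^*$,
$$F(y_{j-1})-F(y_j)\sim\beta(\ell_j-\ell_{j-1})\sigma_n^2.\tag{8}$$
Since $\sum_{j\ge2}(\ell_j-\ell_{j-1})S_j'=\sum_j\ell_jp_j'=I$, equation (1) gives $t'(s_n)\sim\beta I\sigma_n^2$. Substituting this in the definition of $\sigma_n$ yields $\sigma_n\sim\tau_n$.

Summing (8) gives the formula for $\kappa_n$. By (7), $s_n-s^*=o(\tau_n)$, which gives the stated normal limit.

*Step 4: mistakes.* For fixed $z$,
$$\frac{\sqrt n\,[t(s^*+\tau_nz)-q]}{\sqrt{q(1-q)}}\to z.$$
The central limit theorem gives $\varepsilon(s^*+\tau_nz)\to\mathcal N(-|z|)$, where $\mathcal N$ is the standard normal distribution function. For large $n$ and $|z|\ge1$, Hoeffding's inequality and (4) bound $\varepsilon(s^*+\tau_nz)$ by $e^{-cz^2}$. The formulas for $P_n$ and $L_n$ follow by dominated convergence, since
$$\int_{\mathbb R}\mathcal N(-|z|)\,dz=\sqrt{2/\pi},\qquad\int_{\mathbb R}|z|\,\mathcal N(-|z|)\,dz=\tfrac12.\qquad∎$$

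### B.2 Proof of Theorem 2

*Step 1: monotone behavior.* Fix an equilibrium and a voter $i$. Let $H(b;s)$ be the probability of $A$ in state $s$ when he casts ballot $b$. It is continuous in $s$ and nondecreasing in $b$. Identify ballots with the same function $H(b;\cdot)$.

For $b'>b$, let $\mu(ds)=g(s)[H(b';s)-H(b;s)]\,ds$. Type $(x,j)$ prefers $b'$ if $x>y_j(\mu)$, and prefers $b$ if $x<y_j(\mu)$. By Lemma 1(i), the largest optimal ballot $b_j(x)$ is nondecreasing in both $x$ and $j$. It is the only optimal ballot for all but finitely many $x$. Partisans cast the top or bottom ballot.

For $j\ge2$, put
$$d_{ij}(x;s)=H(b_j(x);s)-H(b_{j-1}(x);s)\ge0.$$
This vanishes for $x\notin X$. Summation by parts in (2) gives
$$\Phi'(s)=\sum_{i}\sum_{j\ge2}S_j'(s)\int_Xd_{ij}(x;s)f(x)\,dx\asymp\sum_{i}\sum_{j\ge2}\int_Xd_{ij}(x;s)\,dx.\tag{9}$$
Let $M_{ij}(x)=\int_0^1(s-s^*)^2d_{ij}(x;s)\,ds$. By (9), and integration by parts on each side of $s^*$,
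$$\sum_{i}\sum_{j\ge2}\int_XM_{ij}\,dx\le C\int_0^1(s-s^*)^2\Phi'(s)\,ds\le CL.\tag{10}$$

*Step 2: the gain from using a signal is small.* Let $G(x)=\int gp_j\,v(s,x)\,d_{ij}(x;s)\,ds$. This is the unnormalized gain of type $(x,j)$ from casting $b_j(x)$ in place of $b_{j-1}(x)$.

If these ballots differ, let $\mu(ds)=g(s)d_{ij}(x;s)\,ds$. Optimality of the two ballots gives $y_j(\mu)\le x\le y_{j-1}(\mu)$. By Lemma 1(i),
$$G(x)\le C\mu([0,1])\,[x-y_j(\mu)]\le C\mu([0,1])\,V(\mu)\le CM_{ij}(x).\tag{11}$$
If the ballots coincide, then $G(x)=0$.

*Step 3: comparison with a nearby taste.* Let $a_j(x)=\int_0^1H(b_j(x);s)\,ds$. Take $x\in X$ and $0<h\le1+\chi(1)$.

Suppose that $b_j(x-h)>b_{j-1}(x)$. Type $(x-h,j)$ weakly prefers the first of these ballots to the second. Since $v_x\ge c$, type $(x,j)$ gains at least $ch[a_j(x-h)-a_{j-1}(x)]$ from the same switch. This gain is at most $G(x)$, so (11) gives
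$$a_j(x-h)-a_{j-1}(x)\le CM_{ij}(x)/h.$$
If instead $b_j(x-h)\le b_{j-1}(x)$, the same inequality holds because its left side is nonpositive.

Let $R_i=\int_0^1[H(\text{top};s)-H(\text{bottom};s)]\,ds$. The range of $a_j$ has length at most $R_i$, so $\int_X[a_j(x)-a_j(x-h)]\,dx\le hR_i$. Therefore
$$\int_X\int_0^1d_{ij}\,ds\,dx=\int_X(a_j-a_{j-1})\,dx\le hR_i+\frac Ch\int_XM_{ij}\,dx.\tag{12}$$

*Step 4: summing over voters.* Both groups of partisans have fixed positive probability, so $R_i\le C\int_0^1\mathbb E_s|D_i|\,ds$. Lemma 2 gives $\sum_iR_i\le C\sqrt{nL}$. Combining (9), (10) and (12), there is a constant $C_0$ with
$$\Phi(1)-\Phi(0)\le C_0\big(h\sqrt{nL}+L/h\big).$$

We may assume that $L$ is below a small constant, since otherwise the theorem is immediate. As $\Phi$ is nondecreasing, $L\ge c[\Phi(0)+1-\Phi(1)]$. The left side of the display is therefore at least $1/2$. The choice $h=4C_0L$ is admissible and gives $1/4\le4C_0^2\sqrt n\,L^{3/2}$. Hence $L\ge cn^{-1/3}$. ∎

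## C. Results from Section 4

### C.1 Proof of Theorem 3(i)

Fix voter $i$, and put $r_j(s)=p_j(s)/p_j(s^*)$ and $x^*=\chi(s^*)$. Define
$$U_j(x)=\int_0^1gr_j\,v(s,x)D_i(x,j;s)\,ds,\qquad \Gamma_j(x)=\int_0^1D_i(x,j;s)\,ds,$$
$$R_i(x)=\sum_j\int_0^1|s-s^*|\,|D_i(x,j;s)|\,ds.$$

By (3), $U_j(x)=\max_{\theta'}\int gr_j\,v(s,x)D_i(\theta';s)\,ds$. Thus $U_j$ is Lipschitz. Wherever it is differentiable, the envelope argument gives $U_j'(x)=\int gr_j\,v_x(s,x)D_i(x,j;s)\,ds$. Replacing the Lipschitz factors in these integrals by their values at $s^*$ yields, almost everywhere,
$$U_j=g(s^*)v(s^*,x)\Gamma_j+O(R_i),\qquad U_j'=\gamma\,\Gamma_j+O(R_i),\tag{13}$$
where $\gamma(x)=g(s^*)v_x(s^*,x)$.

Type $(x,j)$ can imitate $(x,k)$, and $|r_j-r_k|\le C|s-s^*|$. So $U_j\ge U_k-CR_i$, and by symmetry $|U_j-U_k|\le CR_i$.

Set $J_i=\sum_jp_j'(s^*)\Gamma_j$ and $W=\sum_jp_j'(s^*)U_j$. The coefficients sum to zero, so $|W|\le CR_i$. Then (13) gives
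$$|x-x^*|\,|J_i(x)|\le CR_i(x),\qquad J_i=W'/\gamma+O(R_i).\tag{14}$$

Let $\zeta$ be the piecewise linear function with $\zeta(\pm1)=0$ and $\zeta(x^*)=1$, so that $0\le1-\zeta\le C|x-x^*|$. Apply the first part of (14) to $(1-\zeta)J_i$ and the second to $\zeta J_i$. Integration by parts gives
$$\int fJ_i\,dx=-\int(f\zeta/\gamma)'\,W\,dx+O\Big(\int R_i\,dx\Big)=O\Big(\int R_i\,dx\Big).\tag{15}$$

Now fix a Lipschitz function $\omega$ on $[0,1]$ that vanishes at both endpoints and equals one near $s^*$. Since $\omega'$ vanishes near $s^*$,
$$\int\omega\Phi'\,ds=-\int\omega'\Phi\,ds=1+O(L).$$
Also $\omega(s)p_j'(s)=p_j'(s^*)+O(|s-s^*|)$. Hence (2) and (15) give
$$\int\omega\Phi'\,ds\le\sum_i\int fJ_i\,dx+C\sum_i\int R_i\,dx\le C\int_0^1|s-s^*|N(s)\,ds.$$
By Lemma 2, $1-CL\le C\sqrt{n\log n}\,L+Cn^{-1/4}$. This proves the claim for large $n$. ∎

### C.2 Proof of Theorem 3(ii)

Take $m=\lfloor n/2\rfloor$ electors (group $0$) and $m$ auditors (group $1$), ignoring any remaining voter. We construct a mechanism for each conjectured vector of cutoffs, and then find a conjecture that equals the best response to it.

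*Step 1: constants.* Fix $0<a<b<s^*$, and put $\bar a=(a+b)/2$. Let $\gamma_0$ and $\gamma_1$ be the minimum and maximum of $S_j'(s)$ over $s$ and $j\ge2$.

Let $\mathcal C$ be the class of measures $\nu(ds)=g\,\alpha_0\,(u+\alpha_1\psi)\,ds$ in which:

- the functions $1/\alpha_0$ and $\alpha_1$ take values in $[\gamma_0,\gamma_1]$;
- $\psi$ is a probability density on $[0,\bar a]$;
- $u\ge0$, $\int_0^1u\le1$ and $\int_b^1u\ge1/2$.

These measures have total mass at most $C$, and mass at least $c$ on each of $[0,\bar a]$ and $[b,1]$. Thus $V(\nu)\ge c$. By Lemma 1(i), there is $\delta>0$ such that $y_{j-1}(\nu)-y_j(\nu)\ge3\delta$ throughout $\mathcal C$.

Since $v_x\ge c$, there is also $d>0$ with the following property:

**(R)** If $\nu\in\mathcal C$ and $\rho$ is a signed measure of total variation at most $d$, then $x\mapsto\int p_j\,v(s,x)\,d(\nu+\rho)$ is strictly increasing and has a root in $(-1,1)$ within $\delta$ of $y_j(\nu)$.

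Next, for a small $w>0$, consider
$$x\mapsto g(a)p_j(a)v(a,x)-w\,g(b)p_j(b)v(b,x).$$
This function has positive derivative and a root near $\chi(a)$. Near that point $v(b,x)>0$, and $p_j(b)/p_j(a)$ strictly increases in $j$. So the roots strictly *increase* in $j$. Fix such a $w$ with $w\le d\gamma_0/(2\gamma_1\max g)$.

Choose Lipschitz probability densities $\psi_+$ and $\psi_-$ with compact supports in $(0,\bar a)$ and $(\bar a,s^*)$, respectively. If they are concentrated closely enough around $a$ and $b$, the functions
$$G_j(x)=\int gp_j\,v(s,x)\,(\psi_+-w\psi_-)\,ds$$
still have positive derivatives, and have roots $-1<\bar z_1<\dots<\bar z_K<1$.

Let $\mathcal Z$ be a small closed cube centered at $\bar z$, all of whose points are strictly increasing vectors in $(-1,1)^K$. Let
$$\mathcal Y=\{y\in[-1,1]^K:\ y_{j-1}-y_j\ge\delta\text{ for all }j\ge2\}.$$
The set $\mathcal Y\times\mathcal Z$ is nonempty, compact, convex and independent of $n$. All estimates below are uniform over it and over $s$.

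*Step 2: the mechanism.* Given $(y,z)\in\mathcal Y\times\mathcal Z$, let $t_0(s)$ and $t_1(s)$ be the probabilities of a yes under the cutoffs $y$ and $z$. By (1), $t_0'\ge c$ and $t_1'\le-c$. Put
$$\kappa_0=F(y_1)-F(y_K),\quad\kappa_1=F(z_K)-F(z_1),\quad\alpha_0=\kappa_0/t_0',\quad\alpha_1=-t_1'/\kappa_1.$$
By (1), $1/\alpha_0$ and $\alpha_1$ take values in $[\gamma_0,\gamma_1]$. Define the uniformly Lipschitz functions
$$h_+=\alpha_1\psi_+,\qquad h_-=w\alpha_1\psi_-,\qquad\Sigma=\sum_{k=0,1}\frac{t_k(1-t_k)}{(t_k')^2}.$$
Fix $\eta>0$ with $\eta^2\Sigma\le1/8$ throughout, and set $\lambda=\eta\sqrt{\log n}$.

Let $Y_k$ be the share of yes votes in group $k$. Let $\hat s_k=t_k^{-1}(Y_k)$, after projecting $Y_k$ onto the range of $t_k$. The mechanism chooses $A$ with probability $\phi_0+\Psi_++\Psi_-$, where
$$\phi_0=\min\{1,\ m(Y_0-t_0(s^*))^+\},$$
$$\Psi_\pm=\frac{h_\pm(\hat s_0)}{\lambda\sqrt m}\min\{E_\pm,\,n^{1/4}\},\qquad E_\pm=\exp\Big(\pm\lambda\sqrt m\,(\hat s_0-\hat s_1)-\tfrac12\lambda^2\Sigma(\hat s_0)\Big).$$
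This is a probability for large $n$. Indeed, $\Psi_\pm=O(n^{-1/4})$, and both terms vanish whenever $\phi_0>0$.

*Step 3: the effect of one ballot.* Let $\Delta_k$ denote the change caused by switching one member of group $k$ from no to yes, while all others follow the conjectured cutoffs. We claim that
$$m\,\mathbb E_s\Delta_k\Psi_\pm=\pm(-1)^k\frac{h_\pm(s)}{t_k'(s)}+o(1),\qquad\mathbb E_s\Psi_\pm\le\frac C{\lambda\sqrt m}.\tag{16}$$

Fix that member's ballot at no. Let $\mathcal G$ be the event that both tallies satisfy $|Y_l-t_l(s)|\le n^{-2/5}$. By Hoeffding's inequality, its complement has probability $O(\exp(-cn^{1/5}))$ and contributes negligibly to (16). On $\mathcal G$, both estimates are within $O(n^{-2/5})$ of $s$ under either ballot.

Choose a compact interval $\mathcal J\subset(0,1)$ whose interior contains the supports of $\psi_\pm$. If $s\notin\mathcal J$, then $h_\pm(s)=0$, and for large $n$ we have $\Psi_\pm=0$ on $\mathcal G$ under either ballot. So (16) holds for such $s$.

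If $s\in\mathcal J$, no projection occurs on $\mathcal G$. Put
$$W=\sqrt m\left(\frac{Y_0-t_0(s)}{t_0'(s)}-\frac{Y_1-t_1(s)}{t_1'(s)}\right),\qquad E_\pm^\circ=\exp\big(\pm\lambda W-\tfrac12\lambda^2\Sigma(s)\big).$$
On $\mathcal G$, Taylor's theorem gives $\sqrt m(\hat s_0-\hat s_1)=W+O(n^{-3/10})$. Hence $E_\pm=(1+o(1))E_\pm^\circ$ there.

The variable $W$ is a sum of $2m$ independent terms of size $O(n^{-1/2})$. Its mean is $O(n^{-1/2})$ and its variance is $\Sigma(s)+O(1/n)$. Expanding the logarithm of each term's moment generating function gives, for $|u|\le2\lambda$,
$$\log\mathbb E_se^{uW}=\tfrac12u^2\Sigma(s)+O(\lambda^3/\sqrt n).$$
Thus $\mathbb E_sE_\pm^\circ=1+o(1)$ and $\mathbb E_s(E_\pm^\circ)^2\le2n^{1/8}$. By the Markov and Cauchy–Schwarz inequalities,
$$\mathbb E_s\big[E_\pm^\circ\,;\ \mathcal G^c\cup\{E_\pm^\circ>n^{1/4}/2\}\big]=O(n^{-1/16}).\tag{17}$$

On $\mathcal G$, switching the ballot changes $\hat s_k$ by $(1+o(1))/(mt_k'(s))$. It changes $h_\pm(\hat s_0)$ and $\Sigma(\hat s_0)$ by $O(1/n)$. It therefore multiplies $E_\pm$ by
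$$1\pm(-1)^k\frac{\lambda}{\sqrt m\,t_k'(s)}+o\Big(\frac\lambda{\sqrt m}\Big).$$
It follows that $|m\Delta_k\Psi_\pm|\le CE_\pm^\circ$ throughout $\mathcal G$. On the part of $\mathcal G$ where $E_\pm^\circ\le n^{1/4}/2$, the cap does not bind, and
$$m\Delta_k\Psi_\pm=E_\pm^\circ\Big(\pm(-1)^k\frac{h_\pm(s)}{t_k'(s)}+o(1)\Big).$$
Taking expectations and using (17) proves the first part of (16). The second part follows because $\Psi_\pm\le CE_\pm^\circ/(\lambda\sqrt m)$ on $\mathcal G$ under either ballot.

*Step 4: equilibrium.* Let $\pi_k(s)$ be the expected effect of a yes from group $k$ on the probability of $A$. The gain of type $(x,j)$ from voting yes is a positive multiple of $\int gp_j\,v(s,x)\pi_k(s)\,ds$.

For an auditor, (16) gives
$$m\kappa_1\pi_1=\psi_+-w\psi_-+o(1).$$
His scaled gain and its derivative in $x$ converge uniformly to $G_j$ and $G_j'$. For large $n$, his best response is therefore a cutoff vector in $\mathcal Z$.

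For an elector, let $\Phi_0(s)=\mathbb E_s\phi_0$. Differentiating the binomial distribution gives $\Phi_0'=mt_0'\,\mathbb E_s\Delta_0\phi_0\ge0$. With (16), this yields
$$m\kappa_0\pi_0=\alpha_0(\Phi_0'+\alpha_1\psi_+)-w\alpha_0\alpha_1\psi_-+o(1).\tag{18}$$
Since $t_0'\ge c$, Hoeffding's inequality gives
$$\big|\Phi_0(s)-\mathbf 1_{\{s\ge s^*\}}\big|\le Ce^{-cn(s-s^*)^2}.\tag{19}$$
In particular, $\int_b^1\Phi_0'\ge1/2$ for large $n$.

After multiplication by $g$, the first term of (18) therefore defines a measure in $\mathcal C$. The remaining terms have total variation at most $d/2+o(1)$. By (R), the elector's best response is a cutoff vector whose consecutive gaps are at least $\delta$. It thus lies in $\mathcal Y$.

For fixed large $n$, we have obtained a best-response map from $\mathcal Y\times\mathcal Z$ to itself. The mechanism and the distribution of ballots depend continuously on $(y,z)$, and each gain function is strictly increasing in $x$. Hence the map is continuous, and Brouwer's theorem gives a fixed point. These cutoffs form a Bayesian Nash equilibrium of the mechanism built from them.

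*Step 5: performance.* In this equilibrium, (16) and (19) give
$$\varepsilon(s)\le Ce^{-cn(s-s^*)^2}+\frac C{\sqrt{n\log n}}.$$
Integrating yields $P\le C/\sqrt n$ and $L\le C/\sqrt{n\log n}$. ∎
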